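\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\DsN{(-\Delta_\Omega)^{s}}
\def\Hs{\widetilde H^s(\Omega)}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the Lewy--Stampacchia estimate\\ for the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We give an elementary proof of the Musina--Nazarov estimate for the obstacle problem for $\DsN$, $s\in(0,1)$,
in which the upper bound is only a locally finite measure. We also correct a slip in the original statement.
\end{abstract}

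\section{Introduction}

Fix an exponent $s\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge1$.
The obstacle problem for the spectral fractional Laplacian, with a measurable obstacle $\psi$ and a
datum $f\in\Hs'$, reads
\begin{equation*}\tag{$\mathcal P(\psi,f)$}
u\in K_\psi~,\qquad \langle\DsN u-f,v-u\rangle\ge0\quad\forall v\in K_\psi,
\end{equation*}
where $K_\psi=\{v\in\Hs~|~v\ge\psi\text{ a.e. in }\Omega\}$.
Let $\omega_f\in\Hs$ solve $\DsN\omega_f=f$, and write $\|v\|^2=\langle\DsN v,v\rangle$.
Then $\mathcal P(\psi,f)$ says that $u$ is the projection of $\omega_f$ onto the closed convex set $K_\psi$.
So, if $K_\psi\neq\emptyset$, there is exactly one solution, namely the only minimizer for
\begin{equation}
\label{eq:min}
\inf_{v\in K_\psi}\|v-\omega_f\|.
\end{equation}

The main regularity theorem of Musina and Nazarov \cite[Theorem 5.1]{MN} is the estimate
\begin{equation}
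\label{eq:LS}
0\le\DsN u-f\le\big(\DsN\Psi\big)^+~,\qquad \Psi:=(\psi-\omega_f)^+,
\end{equation}
under the sole assumptions that $\Psi\in\Hs$ and that $\DsN\Psi$ is a locally finite signed measure.
Note that $\DsN\Psi=\DsN\max\{\psi,\omega_f\}-f$. The statement in \cite{MN} subtracts $f$ once more,
although the argument there starts by reducing to $f=0$ and thus concerns (\ref{eq:LS}).
We show that the formula as printed holds for all obstacles only when $f\le0$, and that it then follows from (\ref{eq:LS}).

Estimates of this kind go back to Lewy and Stampacchia \cite{LS}; for the restricted fractional Laplacian
see \cite{SV,MNS}. The proof in \cite{MN} goes through three approximations: the equation is penalized,
the obstacle is smoothed, and $\Omega$ is approximated from outside. It relies on the Stinga--Torrea
extension, on continuous dependence on the obstacle, and on a study of the map $\Omega\mapsto\DsN$.

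Shorter arguments are known when the upper bound belongs to the dual of the energy space.
We mention the abstract theorems of Mosco \cite{Mo} and of Gigli and Mosconi \cite{GiMo}, and
Gustafsson's method \cite{Gu}, which Kow and Kimura \cite{KK} applied to $\DsN$ with a bound in $L^2$.
These proofs use the bound as a datum in an auxiliary variational problem, which a general Radon measure does not allow.
Klimsiak \cite{Kl} treats measure data by probabilistic methods, for obstacles that are differences of natural potentials.

Our proof is a single comparison in (\ref{eq:min}): we push $u$ down and cut it off at the obstacle.
This competitor is not new. It underlies the classical device of trading the constraint $v\ge0$ for a term $v^+$
in the energy, see \cite[Chapter 1]{PSU}, and a related comparison of energies appears in \cite[Theorem 2.4]{GiMo}.
The closest work is by Guti\'errez and Manfredi \cite[Lemma 4.5]{GuMa}, who use the same competitor for the square root of the
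Ornstein--Uhlenbeck operator, with data in $L^2$, after obtaining the Markov and lattice properties
of the form from Mehler's kernel.

We add two observations. First, the comparison can be arranged so that the measure is
integrated only against smooth functions with compact support. This gives (\ref{eq:LS}) in full generality,
with no auxiliary problem and no approximation of the obstacle or of the domain. Second, the only order property
needed is $\|v^+\|\le\|v\|$, which can be read off the eigenfunction expansion without any extension,
kernel or maximum principle.

Section \ref{S:truncations} contains two short lemmata. Estimate (\ref{eq:LS}) is proved in Section \ref{S:regularity},
see Theorem \ref{T:main}; there we also recover its application to the free boundary problem.
The last section, which is not needed for the proof, deals with the formula printed in \cite{MN}.

\bigskip

\noindent
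{\footnotesize
{\bf Notation.} Functions on $\Omega$ are extended by zero, and $v^\pm=\max\{\pm v,0\}$, so that $v^+=v+v^-$.
Let $\lambda_j$, $e_j$ be the eigenvalues and the $L^2$-orthonormal eigenfunctions of the Dirichlet Laplacian in $\Omega$.
For $v\in L^2(\Omega)$ we set
$$
v_j=\int_\Omega ve_j\,dx~,\qquad \|v\|^2=\sum_{j=1}^\infty\lambda_j^sv_j^2\in[0,\infty].
$$
We take for granted the standard description of the energy space: $\|v\|$ is finite exactly when $v$ belongs to
$\Hs=\{v\in H^s(\R^n)~|~v=0\text{ outside }\overline\Omega\}$, and on this space $\|\cdot\|$ is equivalent to the norm of
$H^s(\R^n)$, see \cite[Lemma 1 and Corollary 1]{FL}. The scalar product associated with $\|\cdot\|$ is
$\langle\DsN v,w\rangle=\sum_j\lambda_j^sv_jw_j$.

We call $\mu\in\Hs'$ a locally finite signed measure if it acts on $C^\infty_0(\Omega)$ as the difference of two
nonnegative Radon measures on $\Omega$. Then $\mu^+$ denotes the positive part in the Jordan decomposition;
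it is not required to belong to $\Hs'$.
\par}

\section{Truncations and test functions}
\label{S:truncations}

The first lemma is well known. We prove it by the $K$-method of interpolation, whose use for nonlinear maps
is classical, see \cite{Ta}.

\begin{Lemma}
\label{L:plus}
If $v\in\Hs$, then $v^\pm\in\Hs$ and $\|v^+\|\le\|v\|$.
\end{Lemma}

\proof
For $v\in L^2(\Omega)$ and $t>0$ put
$$
Q_t(v)=\inf_{\eta\in H^1_0(\Omega)}\int_\Omega\big(|v-\eta|^2+t|\nabla\eta|^2\big)\,dx.
$$
The integral equals $\sum_j\big((v_j-\eta_j)^2+t\lambda_j\eta_j^2\big)$, which is smallest for $\eta_j=v_j/(1+t\lambda_j)$.
Hence, integrating term by term with $\tau=t\lambda_j$,
\begin{equation}
\label{eq:K}
Q_t(v)=\sum_{j=1}^\infty\frac{t\lambda_j}{1+t\lambda_j}\,v_j^2~,\qquad
\int_0^\infty Q_t(v)\,\frac{dt}{t^{1+s}}=\|v\|^2\int_0^\infty\frac{d\tau}{\tau^s(1+\tau)}\,,
\end{equation}
and the last integral is finite. Now $Q_t(v^+)\le Q_t(v)$, because $|v^+-\eta^+|\le|v-\eta|$ and
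$|\nabla\eta^+|\le|\nabla\eta|$. Thus $\|v^+\|\le\|v\|$. Finally, $v^-=v^+-v$.
\QED

\begin{Lemma}
\label{L:test}
Let $\mu\in\Hs'$ be a locally finite signed measure. If $z\in\Hs$, $\f\in C^\infty_0(\Omega)$ and $0\le z\le\f$ a.e., then
$\langle\mu,z\rangle\le\int_\Omega\f\,d\mu^+$.
\end{Lemma}

\proof
Let $\rho_k\ge0$ be standard mollifiers. For large $k$, the smooth functions $0\le z*\rho_k\le\f*\rho_k$ are supported in a
fixed compact subset of $\Omega$, and so
\begin{equation}
\label{eq:moll}
\langle\mu,z*\rho_k\rangle\le\int_\Omega z*\rho_k\,d\mu^+\le\int_\Omega\f*\rho_k\,d\mu^+.
\end{equation}
It remains to note that $z*\rho_k\to z$ in $H^s(\R^n)$ and $\f*\rho_k\to\f$ uniformly.
\QED

\section{Regularity results}
\label{S:regularity}

\begin{Theorem}
\label{T:main}
Let $f\in\Hs'$, and let $\psi$ be a measurable function such that
\begin{itemize}
\item[$A1)$] $\Psi:=(\psi-\omega_f)^+\in\Hs$;
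\item[$A2)$] $\mu:=\DsN\Psi$ is a locally finite signed measure on $\Omega$.
\end{itemize}
Then the solution $u$ to $\mathcal P(\psi,f)$ satisfies
$$
0\le\DsN u-f\le\mu^+\qquad\text{as distributions on $\Omega$.}
$$
\end{Theorem}

\proof
Fix a nonnegative $\f\in C^\infty_0(\Omega)$. Testing $\mathcal P(\psi,f)$ with $u+\f$ gives the lower bound.

Call $V\in\Hs$ admissible if $V\ge\psi-\omega_f$. By (\ref{eq:min}), $U:=u-\omega_f$ is the unique admissible function of
least norm. Since $U^+$ is admissible too, Lemma \ref{L:plus} forces $U=U^+$. Therefore $U\ge\Psi$.

For $\eps>0$ put $v=U-\Psi-\eps\f$. Then $\Psi+v^+$ is admissible and $0\le v^-\le\eps\f$. Using in turn the minimality
of $U$, Lemma \ref{L:plus} and Lemma \ref{L:test}, we get
\begin{equation}
\label{eq:chain}
\begin{aligned}
\|U\|^2\le\|\Psi+v^+\|^2&=\|\Psi\|^2+2\langle\mu,v+v^-\rangle+\|v^+\|^2\\
&\le\|\Psi+v\|^2+2\langle\mu,v^-\rangle\\
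&\le\|U-\eps\f\|^2+2\eps\int_\Omega\f\,d\mu^+.
\end{aligned}
\end{equation}
Expand the last square and divide by $2\eps$. As $\DsN U=\DsN u-f$, the result is
$$
\langle\DsN u-f,\f\rangle\le\int_\Omega\f\,d\mu^++\frac\eps2\,\|\f\|^2.
$$
Letting $\eps\to0$ gives the upper bound.
\QED

The same computation shows that $u$ solves the free boundary problem when $\mu^+$ is a function.
This is \cite[Theorem 5.2]{MN}, with the bound corrected as above.

\begin{Corollary}
Assume $A1)$, $A2)$ and
\begin{itemize}
\item[$A3)$] $\mu^+$ has a density $g\in L^p_{\rm loc}(\Omega)$, where $1\le p\le\infty$.
\end{itemize}
Then $\sigma:=\DsN u-f$ belongs to $L^p_{\rm loc}(\Omega)$, $0\le\sigma\le g$ a.e. in $\Omega$, and $\sigma=0$ a.e. on $\{u>\psi\}$.
\end{Corollary}

\proof
The first two claims follow from Theorem \ref{T:main} and the Radon--Nikodym theorem. For $z$ as in Lemma \ref{L:test},
mollification as in (\ref{eq:moll}) and dominated convergence now give
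$$
\langle\mu,z\rangle\le\int_\Omega gz\,dx~,\qquad\langle\DsN U,z\rangle=\int_\Omega\sigma z\,dx.
$$
We keep the notation of the previous proof. The first two lines of (\ref{eq:chain}) yield
$$
\int_\Omega\sigma\f\,dx\le\int_\Omega g\,\Big(\f-\frac{U-\Psi}{\eps}\Big)^+dx+\frac\eps2\,\|\f\|^2
~\longrightarrow\int_{\{U=\Psi\}}g\f\,dx\qquad\text{as $\eps\to0$.}
$$
Since $\f$ is arbitrary, $\sigma=0$ a.e. on $\{U>\Psi\}$.

Next take $z=(\eps\f-U)^+$. Lemma \ref{L:plus}, applied to $U-\eps\f$, reads $\|U+(z-\eps\f)\|\le\|U-\eps\f\|$.
Squaring, we find $2\langle\DsN U,z\rangle\le\eps^2\|\f\|^2$. Hence
$$
\int_{\{U=0\}}\sigma\f\,dx\le\frac1\eps\int_\Omega\sigma z\,dx\le\frac\eps2\,\|\f\|^2,
$$
and $\sigma=0$ a.e. on $\{U=0\}$ as well. The sets $\{U>\Psi\}$ and $\{U=0\}$ cover $\{u>\psi\}$.
\QED

\begin{Remark}
Both results hold on every bounded open set $\Omega$, with $\{v\in L^2(\Omega)~|~\|v\|<\infty\}$ in place of $\Hs$.
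Only the convergence of $z*\rho_k$ needs a new argument. Take $\chi\in C^\infty_0(\Omega)$ with $\chi=1$ on the support of $\f$.
For large $k$, the linear maps $v\mapsto(\chi v)*\rho_k$ are uniformly bounded on $L^2(\Omega)$ and on $H^1_0(\Omega)$.
Thus $Q_t(z*\rho_k)\le C\,Q_t(z)$, and $\|z*\rho_k\|$ is bounded by (\ref{eq:K}). Since $z*\rho_k\to z$ in $L^2(\Omega)$,
it converges weakly in the energy space, and this is enough.
\end{Remark}

\section{Comparing the two forms of the estimate}
\label{S:comparing}

In \cite[Theorem 5.1]{MN}, both $A2)$ and the upper bound are written with $\DsN\Psi-f$ in place of $\DsN\Psi$.
Here we check that Theorem \ref{T:main} covers that version for every $f$ for which it is true.

\begin{Theorem}
For $f\in\Hs'$, conditions $a)$ and $b)$ below are equivalent.
\begin{itemize}
\item[$a)$] Whenever $\psi$ satisfies $A1)$ and $\DsN\Psi-f$ is a locally finite signed measure,
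the solution $u$ to $\mathcal P(\psi,f)$ satisfies
\begin{equation}
\label{eq:printed}
0\le\DsN u-f\le\big(\DsN\Psi-f\big)^+.
\end{equation}
\item[$b)$] $f\le0$ as a distribution on $\Omega$.
\end{itemize}
\end{Theorem}

\proof
If $f\le0$, then $-f$ is a nonnegative Radon measure. So any $\psi$ as in $a)$ satisfies $A2)$, and
$\mu^+\le(\mu-f)^+$. Theorem \ref{T:main} gives (\ref{eq:printed}).

Conversely, assume $a)$. Choose $f_k\in L^2(\Omega)$ with $f_k\to f$ in $\Hs'$, and let $h_k$ solve $\mathcal P(-\omega_f,f_k^-)$.
Then $\DsN h_k\ge f_k^-$ on nonnegative elements of $\Hs$. The obstacle $\psi_k=h_k+2\omega_f$ is allowed in $a)$,
because $\Psi_k=h_k+\omega_f$ and $\DsN\Psi_k-f=\DsN h_k\ge0$.
Let $u_k$ solve $\mathcal P(\psi_k,f)$, and put $w_k=u_k-\psi_k\ge0$. Then
$$
\DsN u_k-f=\DsN w_k+\DsN h_k+f,
$$
so (\ref{eq:printed}) gives $\DsN w_k+f\le0$. On the other hand, testing $\mathcal P(\psi_k,f)$ with $\psi_k$ and
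using $\DsN h_k\ge-f_k$, we get
$$
\|w_k\|^2\le-\langle\DsN h_k+f,w_k\rangle\le\langle f_k-f,w_k\rangle.
$$
Hence $w_k\to0$ in $\Hs$, and $f\le0$ follows.
\QED

\begin{Remark}
For an explicit counterexample to (\ref{eq:printed}), choose $e_1>0$ and take $f=\lambda_1^se_1$, $\psi=2e_1$.
Then $\omega_f=\Psi=e_1$, and $u=\psi$ because $\DsN\psi-f\ge0$. Thus $\DsN u-f=\lambda_1^se_1>0$,
while the right-hand side of (\ref{eq:printed}) vanishes. The upper bound in (\ref{eq:LS}) is attained in this example.
\end{Remark}

\end{document}
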